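# Exact Emulation of Active Sources in Fully Passive Twin-Field Quantum Key Distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We propose a twin-field quantum key distribution (TF-QKD) setup in which the users have no optical modulator and discard no pulse by post-selection. Each user emits thermal light and publishes one masked number per pulse, which drives an untrusted displacement. We prove that such a transmitter can be simulated exactly from an ideal active source. Every coherent-state protocol therefore keeps its composable finite-key security. The costs are a small readout noise and an extra transmittance $\bar n/(\bar n+1)$, where $\bar n$ is the emitted mean photon number, and we prove this transmittance optimal. No random laser phase is needed, and correlated pulses, detector memory and finite digitizer resolution are allowed. A closed-form bound at 100 km gives eleven times the key rate of the original fully passive scheme.

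---

**Background.** TF-QKD [1] removes detector side-channels and can surpass the repeaterless (PLOB) bound [2], but its source modulators can still leak information. Fully passive sources [3] avoid modulators by measuring randomly generated light and post-selecting on the outcome.

Wang, Wang, Chau and Lo [4] brought this idea to the Curty–Azuma–Lo (CAL) TF-QKD protocol [5]. Their asymptotic key rate is about 1.2 orders of magnitude below the active one. Their proof requires independent, uniform laser phases, and their finite-size analysis is preliminary. Passive measurement-device-independent (MDI) QKD and conference key agreement [6] also rely on post-selection.

There have been two recent advances. TF-QKD now works with Gaussian-modulated coherent states [7–9], which a thermal source could supply passively [10], but the rate stays well below that of the binary active protocols. Tamaki, Curty, Mizutani and Navarrete [11] avoid post-selection by masking the settings of phase modulators with measured laser phases. Their modulators remain in the trusted lab, and they assume independent random phases and perfect mode overlap.

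In this work we show that one passive transmitter can replace *any* coherent-state transmitter, with no change to the security proof. We use one resource that Ref. [4] does not: a public real-time message, acted on by an active station outside the labs. This station may belong to Eve. Appendix A discusses the earlier ideas on which we build.

**Setup.** We write $\mathcal{CN}(m,\Sigma)$ for the circular complex Gaussian distribution with mean $m$ and covariance $\Sigma$. Bob's module is the same as Alice's.

Alice has a bright thermal source, such as amplified spontaneous emission, with $W$ photons per pulse. A beam splitter sends a small fraction $t$ out of her lab. The outgoing pulse is a coherent state $|\beta\rangle$ with $\beta\sim\mathcal{CN}(0,\bar n)$ and $\bar n=tW$. She heterodynes the remaining light and rescales the result to obtain a record

$$y=\beta+z,\qquad z\sim\mathcal{CN}(0,\xi).$$

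For shot-noise-limited detection with efficiency $\eta_d$, the readout noise is $\xi=t/[\eta_d(1-t)]$. At fixed $\bar n$ it vanishes as the source gets brighter.

Alice's local oscillator may be locked to the common TF-QKD phase reference, since its phase need not be secret. Each arm to the relay, Charlie, has transmittance $\eta$, so the end-to-end transmittance is $\eta^2$.

**Protocol.** Take any protocol $\mathcal P$ in which each user draws classical amplitudes $a_1,\dots,a_N$, sends the states $|a_i\rangle$, and otherwise acts only classically. Examples are the CAL, phase-matching, sending-or-not-sending and mode-pairing protocols [5,12]. A phase-randomized decoy is simply an amplitude with a privately drawn phase. Fix a scale $\tau>0$, nominally

$$\tau=\frac{\bar n}{\bar n+1}.\tag{1}$$

The passive version of $\mathcal P$ runs as follows.

1. Alice draws $a_i$ as in $\mathcal P$. She emits her thermal pulse and obtains the record $y_i$.
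2. She publishes $d_i=\sqrt\tau\,a_i-y_i$ and makes no further use of $y_i$. Bob does the same.
3. An untrusted station displaces each pulse by its message, scaled by the amplitude transmission up to that point. The station can be at Charlie or directly outside each lab.
4. Charlie measures and announces as in $\mathcal P$. The users then run the post-processing of $\mathcal P$ unchanged.

The pulses can wait for the electronics in a delay line inside the lab, whose loss is absorbed into $t$. If everyone is honest, Charlie receives the amplitude

$$\sqrt\eta\,(\beta+d)=\sqrt\eta\,(\sqrt\tau\,a-z).\tag{2}$$

This is what an active source would deliver through an extra transmittance $\tau$, followed by additive noise $\xi$ and the original channel.

**Security.** The message is correlated with $a$, so it does leak information. The key observation is that the leak is exactly what Eve could collect from a beam splitter.

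Suppose $z=0$ and Eve is given the ideal state $|a\rangle$. She splits it into $|\sqrt\tau a\rangle|\sqrt{1-\tau}\,a\rangle$, heterodynes the second part, and multiplies the outcome by $\sqrt{\bar n}$. By Eq. (1), the result $d$ has distribution $\mathcal{CN}(\sqrt\tau a,\bar n)$. She then displaces the first part by $-d$. She now holds precisely the message and the light of the passive source.

This argument extends to an imperfect device. Divide the session into blocks of $n$ rounds, where $n=1$ describes a memoryless device and $n=N$ allows memory of any length. We make three assumptions.

- **(A1)** In each block, all light leaving the lab, in any number of modes, is a mixture of coherent states $|Bw+x\rangle$. The corresponding record is $y=Kw+z\in\mathbb C^n$. Here $w\sim\mathcal{CN}(0,I)$ is private noise, fresh in each block and independent of the settings.
- **(A2)** Eve may know the matrices $B,K$ and may choose them before the block, subject to Eq. (3) below. She also knows the offsets $x,z$. These may have any distribution and may depend on what she has already received. They have no other dependence on $w$ or on the settings.
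- **(A3)** During transmission, the electronics reveal nothing about $a$ and $y$ except $d$.

**Theorem 1 (exact emulation).** *Let $\Gamma=KK^\dagger$ be invertible and put $G=BK^\dagger\Gamma^{-1}$. Suppose that*

$$\tau\,(\Gamma^{-1}+G^\dagger G)\preceq I.\tag{3}$$

*Then there is a quantum channel, independent of the settings, that maps $|a_1\rangle\cdots|a_n\rangle$ to the joint state of the light and the messages of the block with offsets set to zero.*

**Corollary 1.** *Suppose the private part $\beta$ of the $n$ emitted amplitudes has covariance $\Sigma\succeq\bar nI$. Suppose the record is $y=F\beta+z$, where every singular value of $F$ is at least $\kappa$. Then Eq. (3) holds with $\tau=\kappa^2\bar n/(\bar n+1)$.*

Here $\Sigma$ describes arbitrary Gaussian correlations between pulses, and $F$ describes gain drift, phase errors and detector memory. Alice needs to know neither matrix, only the two lower bounds $\bar n$ and $\kappa$.

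**Theorem 2 (finite-key security).** *Let $\mathcal P$ be $\varepsilon$-secure against general attacks when run with ideal coherent states. If $n>1$, suppose that $\mathcal P$ fixes a block's amplitudes in advance and that its proof lets Eve access these pulses jointly. If both transmitters satisfy (A1)–(A3) and Eq. (3), then the passive version of $\mathcal P$ is $\varepsilon$-secure, with the same key length as a function of the observed data.*

The proofs are in Appendix B. Nothing is assumed about the displacing station, and the messages $d_i$ need no authentication. An inaccurate or leaky modulator is just another attack. Appendix B also shows that an amplifier source satisfies (A1) and (A2) when Eve injects arbitrary quantum light into its input.

Digitization needs separate care, because a record lying on a grid would make $d$ reveal $\sqrt\tau a$ modulo that grid. Appendix C removes this leak with private digital noise, at an exponentially small cost in $\varepsilon$.

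**Results.** Theorem 2 and Eq. (2) determine the performance at every block size. For the nominal device, the distribution of the key length satisfies

$$\ell_{\rm passive}(N,\varepsilon;\eta)=\ell_{\rm active}(N,\varepsilon;\ \text{loss }\tau,\ \text{noise }\xi,\ \text{loss }\eta).\tag{4}$$

For example, the finite-key bound for CAL in Ref. [13] applies as it stands. Its requirement that the signal be weaker than the strongest decoy, an obstacle in Ref. [4], is met by choosing the numbers $a_i$ accordingly.

Conversely, an active source can imitate any passive source of classical light. The best passive and active coherent-state protocols thus differ by at most the effect of $\tau$ and $\xi$, which can be made arbitrarily close to 1 and 0.

For a direct comparison we take the asymptotic setting of Ref. [4]: infinite decoys, threshold detectors with dark count probability $p_d$, no misalignment, and error correction at the Shannon limit. Detector inefficiency and any insertion loss of the displacement are included in $\eta$.

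**Proposition 1.** *For $\bar n=9$, signal intensity $|a|^2=0.05$ and $\eta\le0.1$, passive CAL TF-QKD has a key rate per round of*

$$R\ge\begin{cases}0.0344\,\eta&\text{if }\ \xi+p_d/\eta\le10^{-7},\\[2pt]0.0268\,\eta&\text{if }\ \xi+p_d/\eta\le1.1\times10^{-4}.\end{cases}\tag{5}$$

Appendix D derives these bounds analytically. The table compares them with published values, assuming 0.2 dB/km and a lossless displacement.

| Setting | Benchmark | Eq. (5) |
|---|---|---|
| 100 km, $p_d=10^{-8}$, perfect readout | $3.06\times10^{-4}$ [4] | $3.44\times10^{-3}$ |
| 100 km, $p_d=10^{-8}$, $\xi=10^{-4}$ | $3.06\times10^{-4}$ [4] (perfect readout) | $2.68\times10^{-3}$ |
| 300 km, $p_d=10^{-8}$, $\xi=10^{-4}$ | $1.44\times10^{-6}$ (PLOB) | $2.68\times10^{-5}$ |
| 90 dB, $p_d=0$, $\xi=10^{-4}$ | $1.28\times10^{-7}$ (CV-TF-Basic [7]) | $8.4\times10^{-7}$ |

The last row also accommodates the channel noise assumed in Ref. [7], which is $5\times10^{-6}$ photons per arm referred to the input.

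Tighter active analyses transfer as well. Lin and Lütkenhaus [14] obtain about $0.0714\,\eta$ at high loss, for a loss-only channel with infinitely many test states and collective attacks. The round-by-round channel of Theorem 1 preserves collective attacks, so their rate becomes about $0.0714\,\tau\eta$ in the limit $\xi\to0$.

Finally, the factor (1) cannot be improved, even with nonclassical light, joint processing of many pulses, or a more powerful station. Let $g(x)=(x+1)\log_2(x+1)-x\log_2x$.

**Theorem 3 (optimality).** *Let $\mathcal S$ be a quantum instrument from $n$ modes to a quantum system $Q$ and a classical message $M$. Let $\mathcal D$ be a channel acting on $QM$, and let $0<\tau<1$. Suppose that, for all $a$ in some nonempty open subset of $\mathbb C^n$:*

1. *the marginal of $\mathcal S(|a\rangle\langle a|)$ on $Q$ is a fixed state $\rho$;*
2. *$\mathcal D\circ\mathcal S(|a\rangle\langle a|)=|\sqrt\tau a\rangle\langle\sqrt\tau a|$.*

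*Then the von Neumann entropy of $\rho$ satisfies $S(\rho)\ge n\,g\big(\tau/(1-\tau)\big)$. In particular, if $Q$ consists of $n$ modes with at most $\bar n$ photons per mode on average, then $\tau\le\bar n/(\bar n+1)$.*

The existence of $\mathcal S$ is the security property of Theorem 1. Condition 1 says that the source is passive, and condition 2 says that the station recovers the signal. Our transmitter attains the bound as $\xi\to0$. The proof is in Appendix E.

**Discussions.** We have shown that removing the users' modulators costs only an adjustable loss and a readout noise, in both the asymptotic and the finite-size regime. The argument treats each transmitter separately, so it also applies to decoy-state BB84, MDI-QKD and multi-user protocols.

The experimental demands are substantial. The values $\bar n=9$ and $\xi=10^{-4}$ require about $10^5$ photons per mode at the source. A relative error $\delta$ in the displacement leaves about $|\delta|^2\bar n$ stray photons, so keeping these below $10^{-4}$ requires $|\delta|\lesssim3\times10^{-3}$. This favors a station directly outside each lab, or a smaller $\bar n$. Unused thermal modes must also be filtered. Displacement errors and background light affect the rate but not the security.

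As in other passive schemes, the local detector is trusted. Its gain bound must be enforced, for instance by monitoring the local oscillator. Nonlinear response and imbalance between its two quadratures lie outside (A1). Theorem 3 concerns exact, deterministic emulation on an open set, and does not exclude better trade-offs for a particular finite constellation.

## Appendix A: Comparison with Earlier Sources

Our optical module is the thermal source of Qi, Evans and Grice [10]. Passive continuous-variable QKD can already match its active counterpart by remapping data after coherent detection [15]. A photon-counting relay does not allow such remapping, so we apply the correction to the light.

Masking an instruction with a secret property of a quantum state is the method of blind quantum computation [16], and Ref. [11] applies it to phases in a QKD source. That source has no analogue of our loss $\tau$. However, its intensity stage has a beam-splitter output after the modulator that must stay in the lab. Its measurement and feed-forward errors become preparation flaws that the security proof must handle, and its analysis does not cover phase correlations or mode mismatch. In our scheme no optical element in the lab depends on the settings, and the linear imperfections of (A1) are all covered by Eq. (3).

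The ideal case of Theorem 1 is a prepare-and-measure form of gain-tuned teleportation, which is known to produce a pure-loss channel [17]. Teleportation as a shield against side-channels appears in Ref. [18]. Proving security by mapping an ideal source onto a real one is a standard method; see, e.g., Ref. [19].

The quantity $g(\tau/(1-\tau))$ in Theorem 3 is the entanglement cost of the pure-loss channel found by Wilde [20]. Our proof adapts that connection to passive sources, using the channel decomposition of Ref. [21].

## Appendix B: Security Analysis

### 1. Proof of Theorem 1

Put $u=Kw$ and $r=Bw-Gu$. These vectors are jointly circular Gaussian, and

$$\mathbb E[ru^\dagger]=BK^\dagger-G\Gamma=0.$$

Hence $r$ is independent of $u$. Given $a$, the real output can therefore be described as follows: the message $d=\sqrt\tau a-u$ has distribution $\mathcal{CN}(\sqrt\tau a,\Gamma)$, and the light is

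$$\big|\,G(\sqrt\tau a-d)+r\,\big\rangle,\tag{B1}$$

where $r$ is independent of $d$ and its distribution does not depend on $a$.

We now produce this output from $|a\rangle$. Define

$$J=\sqrt\tau\begin{pmatrix}\Gamma^{-1/2}\\ G\end{pmatrix}.$$

Equation (3) says that $J^\dagger J\preceq I$. Appending the rows $(I-J^\dagger J)^{1/2}$ turns $J$ into an isometry. A passive linear network with vacuum ancillas, followed by discarding modes, therefore implements

$$|a\rangle\mapsto|\sqrt\tau\,\Gamma^{-1/2}a\rangle\otimes|\sqrt\tau\,Ga\rangle.$$

Heterodyne the first factor to obtain $v\sim\mathcal{CN}(\sqrt\tau\,\Gamma^{-1/2}a,I)$, and output $d=\Gamma^{1/2}v$. This message has distribution $\mathcal{CN}(\sqrt\tau a,\Gamma)$. Sample $r$ independently and displace the second factor by $r-Gd$. The result is Eq. (B1), and no step used the value of $a$. ∎

### 2. Proof of Corollary 1

Here $BB^\dagger=\Sigma$ and $K=FB$. Thus $\Gamma=F\Sigma F^\dagger$ and $G=F^{-1}$, which gives

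$$\Gamma^{-1}+G^\dagger G=(F^{-1})^\dagger(\Sigma^{-1}+I)F^{-1}\preceq\frac{1+1/\bar n}{\kappa^2}\,I.\qquad∎$$

### 3. Proof of Theorem 2

We use the composable definition of security [22]. Let $\mathcal R$ be the channel that replaces the users' keys by identical uniform keys of the same length. A protocol is $\varepsilon$-secure if, for every attack, the final state $\omega$ of the keys and Eve's system satisfies $\frac12\|\omega-\mathcal R(\omega)\|_1\le\varepsilon$.

Given an attack on the passive protocol, we construct an attack on $\mathcal P$. For each block of each user, the new attacker applies the channel of Theorem 1 to the ideal pulses and stores its outputs. She passes these outputs to the original attacker in their original time order. Before passing each one, she displaces the light by its offset $x$ and subtracts $z$ from the message. She can do this because, by (A2), the offsets depend only on what has already been passed and on randomness that she can sample.

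For every value of the settings, the original attacker receives the same state as in the passive protocol. The users' remaining actions depend only on their settings, their other private randomness and the public discussion, since they never use $y$ again. The final state $\omega$ is therefore identical in the two experiments, and the security of $\mathcal P$ gives the claim. ∎

### 4. Injected light

Suppose the source is a linear phase-insensitive amplifier of gain $A$, whose input Eve can reach through an attenuator of transmittance $T$. In the quantum-limited case, an input $|\gamma\rangle$ becomes a thermal state with $A-1$ photons, displaced by $\sqrt{AT}\gamma$.

Assume $W=A(1-T)-1>0$, and consider a second channel. It heterodynes its input, obtains $v$, and prepares $|\sqrt{AT}\,v+\sqrt W\,w\rangle$ with fresh $w\sim\mathcal{CN}(0,1)$. On input $|\gamma\rangle$ the prepared amplitude has mean $\sqrt{AT}\gamma$ and variance $AT+W=A-1$.

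The two channels agree on all coherent states, so they are equal, including on entangled inputs. Revealing $v$ to Eve can only help her, and it turns the term $\sqrt{AT}\,v$ into a known offset. After Alice's beam splitter, (A1) and (A2) hold with $\bar n=tW$. Additional private amplifier noise only increases $W$. This argument assumes that the amplifier stays linear and that its environment stays in the lab.

## Appendix C: Finite Resolution and Range

Consider one real quadrature of the record. Write its analog value as $v+\zeta$, where $\zeta$ is private Gaussian noise of variance $\sigma^2$, independent of everything else. Heterodyne shot noise provides such a term.

The digitizer rounds to the nearest multiple of $\Delta$, an operation we denote by $[\cdot]_\Delta$, and saturates at $\pm L$. Let $s$ be the corresponding quadrature of $\sqrt\tau a$, with $|s|\le s_{\max}$. Alice draws a private Gaussian number $\zeta'$ of variance $\sigma^2$ and publishes

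$$\mathrm{clip}_D\Big(s-\mathrm{clip}_L\big([v+\zeta]_\Delta\big)-\zeta'\Big).$$

Here $\mathrm{clip}_D$ truncates to $[-D,D]$, and $D<L-s_{\max}$. We treat digital arithmetic and sampling as exact.

**Proposition 2.** *With this rule, Theorem 2 holds with $\varepsilon$ replaced by $\varepsilon+8N\epsilon_0$, where*

$$\epsilon_0=\frac q{1-q}+e^{-(L-D-s_{\max})^2/2\sigma^2},\qquad q=e^{-\pi^2\sigma^2/\Delta^2}.$$

*Proof.* Suppose $|\zeta'|\le L-D-s_{\max}$. Whenever the digitizer saturates, the published value is the same endpoint $\pm D$ with or without the inner clipping. Removing the inner clipping therefore changes the message with probability at most the second term of $\epsilon_0$.

Let $\varphi_\sigma$ be the centered Gaussian density of variance $\sigma^2$. Given $v$, the density of $[v+\zeta]_\Delta+\zeta'$ at a point $u$ is

$$\int_{-\Delta/2}^{\Delta/2}\!dp\sum_{k\in\mathbb Z}\varphi_\sigma(k\Delta-v-p)\,\varphi_\sigma(k\Delta-u)=\int_{-\Delta/2}^{\Delta/2}\!dp\;\varphi_{\sqrt2\sigma}(u-v-p)\sum_{k\in\mathbb Z}\varphi_{\sigma/\sqrt2}\Big(k\Delta-\frac{u+v+p}2\Big).$$

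By Poisson summation, the last sum equals $(1+\theta)/\Delta$, with

$$|\theta|\le2\sum_{j\ge1}q^{j^2}\le\frac{2q}{1-q}.$$

The distribution is thus within total variation distance $q/(1-q)$ of that of $v+\zeta+\zeta'+p$, where $p$ is independent and uniform on $[-\Delta/2,\Delta/2]$.

A device with this last record satisfies (A1) and (A2), with $\zeta+\zeta'+p$ included in $z$. The outer clipping is a fixed function of its message, so Theorem 2 applies to it.

Replace the $4N$ quadratures of the two users one at a time. The final state changes by at most $4N\epsilon_0$ in trace distance. The triangle inequality, applied to both $\omega$ and $\mathcal R(\omega)$, gives the claim. ∎

For $\sigma=2.5\Delta$ we have $q<2\times10^{-27}$. If also $L-D-s_{\max}\ge12\sigma$, then $8N\epsilon_0<2\times10^{-12}$ for $N=10^{14}$. Apart from clipping, the procedure adds about $2\sigma^2+\Delta^2/6$ to $\xi$.

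## Appendix D: Key Rate of the CAL Protocol

In the key basis of CAL, the users send $|\pm\sqrt\mu\rangle$. Let $Q$ be the probability that exactly one detector clicks, and let $E$ be the bit error rate. Let $Y_{mn}$ be the single-click probability for inputs of $m$ and $n$ photons, which infinite decoys determine exactly.

When the two click patterns have equal statistics, the result of Ref. [5] reads

$$R\ge Q\,[1-h_2(e)-h_2(E)],\qquad Q\,e=\sum_{j=0,1}\Big(\sum_{m,n\equiv j\ (\mathrm{mod}\ 2)}c_mc_n\sqrt{Y_{mn}}\Big)^2,\tag{D1}$$

provided that $e\le1/2$. Here $h_2$ is the binary entropy, $e$ is the bound on the phase error rate, and $c_m=e^{-\mu/2}\mu^{m/2}/\sqrt{m!}$. The honest channel of Eq. (2) has the required symmetry, since a $\pi$ phase shift on one input exchanges the detectors.

We take $\mu=0.05$, $\tau=0.9$ and $\eta\le0.1$. Put $\chi=\xi+p_d/\eta$, and assume $\chi\le1.1\times10^{-4}$.

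*1. Gain and bit errors.* Each output port carries independent thermal noise with $\nu=\eta\xi$ photons. The bright port also carries the coherent intensity $2\mu\tau\eta\le0.009$. The no-click probabilities of the dark and bright ports are

$$q_0=\frac{1-p_d}{1+\nu}\ge1-\chi\eta,\qquad q_1=q_0\,e^{-2\mu\tau\eta/(1+\nu)}.$$

Using $1-e^{-x}\ge x(1-x/2)$, we obtain

$$Q\ge q_0(1-q_1)\ge0.9954\times2\mu\tau\eta,\qquad QE=(1-q_0)q_1\le\chi\eta.\tag{D2}$$

*2. Yields.* A click probability is at most the mean detected photon number plus the dark count probabilities. Hence

$$Y_{mn}\le\tau\eta\,(m+n+b),\qquad b=2\chi/\tau<2.45\times10^{-4}.$$

It follows that $Qe\le\tau\eta\,e^{-2\mu}(S_0^2+S_1^2)$, where

$$S_j=\sum_{m,n\equiv j\ (\mathrm{mod}\ 2)}\mu^{(m+n)/2}\sqrt{\frac{m+n+b}{m!\,n!}}.$$

*3. The sums.* Group the terms by $m+n=2k$. For $k\ge1$ there are at most $k+1$ terms of each parity, and their values of $1/(m!\,n!)$ add up to $2^{2k-1}/(2k)!$. By the Cauchy–Schwarz inequality, the coefficient of $\mu^k$ is at most

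$$\sqrt{(k+1)(2k+b)\,2^{2k-1}/(2k)!}.$$

This expression decreases for $k\ge3$ and is below $1.04$ at $k=3$. Writing out the terms with $k\le2$ gives

$$S_0\le\sqrt b+\sqrt2\,\mu\sqrt{2+b}+\Big(\frac12+\frac1{\sqrt6}\Big)\mu^2\sqrt{4+b}+\frac{1.04\,\mu^3}{1-\mu},$$

$$S_1\le\mu\sqrt{2+b}+\frac2{\sqrt6}\,\mu^2\sqrt{4+b}+\frac{1.04\,\mu^3}{1-\mu}.$$

*4. Evaluation.* Together with Eq. (D2), these inequalities give the following upper bounds.

| $\chi$ | $S_0$ | $S_1$ | $e$ | $E$ | $h_2(e)$ | $h_2(E)$ |
|---|---|---|---|---|---|---|
| $10^{-7}$ | 0.1052 | 0.0750 | 0.152 | $1.2\times10^{-6}$ | 0.6149 | 0.0001 |
| $1.1\times10^{-4}$ | 0.1204 | 0.0750 | 0.183 | $1.23\times10^{-3}$ | 0.6867 | 0.0137 |

Since $Q\ge0.0895\,\eta$, Eq. (D1) gives $R\ge0.0895\times0.3850\,\eta$ in the first case and $R\ge0.0895\times0.2996\,\eta$ in the second. This proves Proposition 1. ∎

## Appendix E: Optimality of the Transmittance

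We use two published results.

- **Radon–Nikodym theorem for completely positive maps** [23]. Let a channel have minimal Stinespring isometry $U$, and let an instrument sum to this channel. Then the instrument is obtained by applying $U$ and measuring a POVM on the environment.
- **Minimum output entropy theorem** [24]. For any tensor power of a one-mode phase-covariant or phase-contravariant Gaussian channel, the vacuum minimizes the output entropy among inputs with finite second moments.

*Proof of Theorem 3.* We may assume $S(\rho)<\infty$.

*Step 1: the conditions hold for all inputs.* For a bounded operator $X$, the function $a\mapsto\langle a|X|a\rangle$ is real-analytic and determines $X$. Applying this in the Heisenberg picture shows that two channels agreeing on an open set of coherent states are equal. Thus condition 1 holds for every input, and $\mathcal D\circ\mathcal S$ is the $n$-mode pure-loss channel of transmittance $\tau$.

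*Step 2: the message is a measurement of the lost light.* Keeping a copy of $M$ turns $\mathcal D\circ\mathcal S$ into an instrument that sums to the pure-loss channel. A minimal dilation of that channel is

$$|a\rangle\mapsto|\sqrt\tau a\rangle\,|\sqrt{1-\tau}\,a\rangle.$$

By the Radon–Nikodym theorem, $M$ is distributed as the outcome of a fixed POVM $\Pi$ on $|\sqrt{1-\tau}\,a\rangle$.

*Step 3: an entropy inequality.* Draw $a\sim\mathcal{CN}(0,VI)$. Let $\rho_m$ be the average state of $Q$ given $M=m$, and define

$$\sigma_m=\mathbb E\big[\,|\sqrt\tau a\rangle\langle\sqrt\tau a|\ \big|\ M=m\big].$$

For each $a$, the output of $\mathcal D$ is pure after averaging over $m$. It therefore equals that same pure state for almost every $m$.

Fix $m$ and consider the ensemble of states of $Q$ labeled by $a$. Its Holevo quantity is at most $S(\rho_m)$. The channel $\mathcal D$ maps it to a pure-state ensemble with Holevo quantity $S(\sigma_m)$. Data processing and concavity of the entropy give

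$$S(\rho)\ge\mathbb E\,S(\rho_M)\ge\mathbb E\,S(\sigma_M).\tag{E1}$$

*Step 4: bounding $S(\sigma_m)$.* For each mode, take a two-mode squeezed vacuum with $N_0=(1-\tau)V$ photons per side. Heterodyning its first half gives $\gamma\sim\mathcal{CN}(0,N_0+1)$. It leaves the second half in $|\lambda\gamma^*\rangle$, where $\lambda^2=N_0/(N_0+1)$.

The variable $a=\lambda\gamma^*/\sqrt{1-\tau}$ has distribution $\mathcal{CN}(0,V)$, and the second half is in the state $|\sqrt{1-\tau}\,a\rangle$. Moreover,

$$\sqrt\tau a=k\gamma^*,\qquad k^2=\frac{\tau V}{1+(1-\tau)V}.$$

The joint state of the transmitted and lost light is thus obtained by applying to each first half the phase-contravariant Gaussian channel

$$\Lambda(\omega)=\int\frac{d^2\gamma}{\pi}\,\langle\gamma|\omega|\gamma\rangle\;|k\gamma^*\rangle\langle k\gamma^*|.$$

The POVM $\Pi$ acts on the second halves, so it commutes with this operation. Hence $\sigma_m=\Lambda^{\otimes n}(\omega_m)$, where $\omega_m$ is the state of the first halves given $m$. These states average to a thermal state, so almost all of them have finite second moments.

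The channel $\Lambda$ maps the vacuum to a thermal state with $k^2$ photons. The minimum output entropy theorem then gives $S(\sigma_m)\ge n\,g(k^2)$. Substituting into Eq. (E1) and letting $V\to\infty$ yields

$$S(\rho)\ge n\,g\!\left(\frac{\tau}{1-\tau}\right).$$

Finally, $n$ modes with at most $\bar n$ photons per mode on average have entropy at most $n\,g(\bar n)$. Since $g$ is strictly increasing, $\tau/(1-\tau)\le\bar n$. ∎
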